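\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SI}{\mathrm{SI}}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\newenvironment{pf}{\noindent{\sl Proof :} }{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Exact mimicking of the CP violation signal at DUNE by CP conserving non-standard neutrino interactions}

\bigskip
{\bf Abstract}
\end{center}

We study how far non-standard neutrino interactions (NSI) in propagation can imitate leptonic CP violation at the Deep Underground Neutrino Experiment (DUNE). The known degeneracies between CP violating and CP conserving parameters hold at isolated energies or are approximate. We prove that, with finitely many sterile states, the degeneracy becomes exact and needs no CP phase at all. For every Dirac phase there is a real Hamiltonian whose $\nu_\mu\to\nu_e$ and $\bar\nu_\mu\to\bar\nu_e$ probabilities equal the standard ones at all energies, at any generic finite set of constant density baselines. Three sterile states are necessary and sufficient to reproduce these spectra up to a common factor at one baseline. For generic mass splittings, the $\nu_\mu$ survival spectrum removes every exact degeneracy that changes the intrinsic CP asymmetry, for any number of states, any NSI and any density profile. This resolution is unstable: on a finite energy range, CP conserving models approximate all three channels of a muon neutrino beam arbitrarily well.

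\section{Introduction}

Neutrino oscillations show that neutrinos have mass and that lepton flavours mix. The three mixing angles and the sizes of the two mass splittings are now measured, and attention has turned to the Dirac phase $\delta$. DUNE, with a baseline of 1300 km, and Hyper-Kamiokande (HK), with 295 km, will look for CP violation by comparing $\nu_\mu\to\nu_e$ with $\bar\nu_\mu\to\bar\nu_e$~\cite{expts}. Earth matter also distinguishes these two channels~\cite{wolf}, so the interpretation depends on how neutrinos interact with matter.

Masud, Chatterjee and Mehta~\cite{mcm} showed numerically that the DUNE predictions with NSI overlap those with standard interactions (SI), and that NSI can produce a CP violation signal when $\delta=0$ or $\pi$. They noted that sterile neutrinos pose a similar problem~\cite{sterile}, and asked for a way to exclude all such scenarios. These degeneracies have since been mapped in many simulations~\cite{sims}. At a single $L/E$, one complex NSI parameter can make any value of $\delta$ degenerate with any other, while the degeneracies found over the whole DUNE spectrum are approximate~\cite{lmw,hyde}. The generalised mass ordering degeneracy ${\cal H}\to-{\cal H}^*$ is exact at all energies~\cite{gmo}, but it maps real Hamiltonians to real ones and so cannot fake CP violation.

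The proposed remedies use low energies~\cite{ge}, the second oscillation maximum~\cite{second} or several baselines~\cite{ss,ckkm}. Most recently, Cheng, Kelly, Knobbe and Machado~\cite{ckkm} combined the DUNE and HK appearance spectra to isolate the intrinsic asymmetry without an oscillation model. Their assumption is that matter effects are nearly linear in the column density.

In this article we treat NSI and sterile states together, with no expansion in small parameters, and obtain four results.
\begin{enumerate}
\item A model with no CP phase in either the masses or the interactions reproduces the standard appearance probabilities exactly, at all energies and at any generic finite set of baselines. To our knowledge, no degeneracy of this kind was known even for one baseline.
\item An explicit model with three sterile states reproduces both appearance spectra up to a common factor, for any density profile. Two sterile states cannot do so.
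\item Adding the survival spectrum fixes the intrinsic CP asymmetry in every model of this class. For exact spectra, this answers the question of Ref.~\cite{mcm}.
\item At finite exposure, a muon neutrino beam cannot exclude the class of CP conserving models as a whole.
\end{enumerate}

Sec.~\ref{sec:frame} sets up the framework. In Sec.~\ref{sec:amp} we review the standard amplitude and study the amplitudes that real interactions can generate. The first three results are proved in Sec.~\ref{sec:res}, and event rates are discussed in Sec.~\ref{sec:events}. We conclude in Sec.~\ref{sec:conc}.

\section{Non-standard interactions of active and sterile neutrinos}
\label{sec:frame}

We use the neutral current operators
\begin{equation}
{\cal L}_{NSI}=-2\sqrt2\,G_F\,\varepsilon^{fC}_{\alpha\beta}\,
[\bar\nu_\alpha\gamma^\mu P_L\nu_\beta]\,[\bar f\gamma_\mu P_Cf] ,
\end{equation}
where $f=e,u,d$, $C=L,R$, and $\alpha,\beta$ run over $e,\mu,\tau$ and $N-3$ sterile flavours. Production and detection are standard. In matter of fixed composition, the Hamiltonian at position $t\in[0,L]$ is
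\begin{equation}
{\cal H}(t)=\xi M+V(t)\,W ,\qquad
\xi=\frac{|\delta m^2_{31}|}{2E},\qquad V=\sqrt2\,G_Fn_e .
\end{equation}
Here $M$ is the mass squared matrix in units of $|\delta m^2_{31}|$, and $W$ collects the standard and non-standard potentials. Both are arbitrary Hermitian $N\times N$ matrices. Adding a multiple of the identity to either changes no probability, so positivity of $M$ is not a restriction.

We call a model {\sl CP conserving} if $M$ and $W$ are both real. This is stronger than $\delta=0$, because NSI phases are forbidden too. To specify such a model it suffices to give real symmetric $M,W$ and two real orthonormal vectors $\nu_e,\nu_\mu$, which can then be completed to a real flavour basis.

For antineutrinos $M\to M^*$ and $W\to-W^*$. Their evolution operator is therefore the complex conjugate of the neutrino operator $S$ at $-\xi$, and (see also~\cite{mp})
\begin{equation}
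\bar P_{\alpha\beta}(\xi)=P_{\alpha\beta}(-\xi),\qquad
P_{\alpha\beta}=|\langle\nu_\beta|S|\nu_\alpha\rangle|^2 .
\label{anti}
\end{equation}
An identity valid for all real $\xi$ thus covers both beams.

We put $\ell=\int_0^LV\,dt$, which is about $0.72$ for DUNE and $0.15$ for HK. At constant density,
\begin{equation}
S=e^{-i\ell H(x)},\qquad H(x)=xM+W,\qquad x=\xi/V .
\end{equation}
We refer to $H(x)$ as a pencil. Experiments with different constant densities probe the same pencil.

The SI case has $N=3$, $W_0=\diag(1,0,0)$ and $M_0={\cal U}\diag(m_1,m_2,m_3)\,{\cal U}^\dagger$. The scaled squared masses $m_k$ are distinct, and
${\cal U}={\cal U}_{23}{\cal U}_\delta{\cal U}_{13}{\cal U}_\delta^\dagger{\cal U}_{12}$ with ${\cal U}_\delta=\diag(1,1,e^{i\delta})$.
We write $s_{ij},c_{ij}$ for $\sin\theta_{ij},\cos\theta_{ij}$, ${\cal J}$ for the Jarlskog invariant, and $r_\lambda=\delta m^2_{21}/\delta m^2_{31}$. We assume
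\begin{equation}
|(M_0)_{e\tau}|\ne|(M_0)_{\mu\tau}| .
\label{cond}
\end{equation}
The measured parameters satisfy this for every $\delta$ and both hierarchies. The left side is at most $s_{13}+|r_\lambda|/2<0.2$, and the right side is at least $c_{13}^2s_{23}c_{23}-|r_\lambda|/2>0.4$.

\section{Spectral form of the $\nu_\mu\to\nu_e$ amplitude}
\label{sec:amp}

With $x=\tan\theta$, a Hermitian pencil is proportional to $H_\theta=M\sin\theta+W\cos\theta$. By Rellich's theorem~\cite{kato}, the eigenvalue branches of $H_\theta$ and their orthogonal projectors $\Pi_k$ are analytic for real $\theta$, and distinct branches meet only at isolated points. Since $H_{\theta+\pi}=-H_\theta$, the shift $\theta\to\theta+\pi$ only permutes the $\Pi_k$. A continuous symmetric function of the $\Pi_k$ is therefore continuous and $\pi$-periodic in $\theta$.

\subsection{Review of the standard amplitude :}

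For $H_0=xM_0+W_0$ the projectors have rank one, and the appearance amplitude is
\begin{equation}
{\cal A}(x,\ell)=\sum_{k=1}^3a_k(x)\,e^{-i\ell\lambda_k(x)},\qquad
a_k=\langle\nu_e|\Pi_k|\nu_\mu\rangle .
\end{equation}
The Naumov--Harrison--Scott identity~\cite{nhs} reads
\begin{equation}
|\im(a_1a_2^*)|\prod_{j<k}|\lambda_j-\lambda_k|=|x|^3\,|{\cal J}|\prod_{j<k}|m_j-m_k| .
\label{nhs}
\end{equation}
Thus $a_1a_2^*$ is not real when $x{\cal J}\ne0$, and the same holds for the other two pairs.

We shall also need
\begin{equation}
\sigma\equiv\max_\theta\sum_k|a_k|<1 .
\label{sigma}
\end{equation}
By the Cauchy--Schwarz inequality the sum is at most one, with equality only if $(\Pi_k)_{ee}=(\Pi_k)_{\mu\mu}$ for all $k$. In that case the $ee$ and $\mu\mu$ entries agree in both $H_\theta$ and $H_\theta^2$, which gives $|(H_\theta)_{e\tau}|=|(H_\theta)_{\mu\tau}|$. Eq.~(\ref{cond}) then forces $\sin\theta=0$. But the $ee$ and $\mu\mu$ entries of $W_0$ differ. This proves Eq.~(\ref{sigma}).

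\subsection{Amplitudes generated by real interactions :}

By a {\sl family} $w$ we mean a finitely supported real measure $w_x$ on the real $\lambda$ axis for each real $x$. Its total weight is called its mass. We write
\begin{equation}
\hat w_x(\ell)=\int e^{-i\ell\lambda}\,w_x(d\lambda),\qquad
\|w\|=\sup_x|w_x|(\mathbb R),
\end{equation}
where $|w_x|$ is obtained by taking the modulus of each weight. A family is {\sl admissible} if
\begin{equation}
\int\frac{w_x(d\lambda')}{\lambda-\lambda'}=\frac{Q(x,\lambda)}{F(x,\lambda)} .
\label{adm}
\end{equation}
Here $F$ is a real polynomial of total degree $d$ that contains the term $\lambda^d$ and has only real roots $\lambda$ for real $x$, and $Q$ is a real polynomial of total degree less than $d$. The following properties are immediate.
\begin{itemize}
\item Admissible families are closed under real linear combinations and constant translations of $\lambda$.
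\item The roots of $F$ are ${\cal O}(1+|x|)$. Expansion at $\lambda=\infty$ shows that the moment $w^{(n)}(x)=\int\lambda^nw_x(d\lambda)$ is a polynomial of degree at most $n$. In particular the mass is constant.
\item The family $\chi_F$ that counts the roots of $F$ with multiplicity is admissible, with $Q=\partial_\lambda F$ and mass $d$.
\item For a Hermitian pencil $H$ and a Hermitian matrix function $\rho(x)$, let $w[H,\rho]$ put the weight $\tr(\rho\,\Pi_k)$ at each eigenvalue $\lambda_k$ of $H(x)$. This family is admissible when $\rho$ is constant.
\end{itemize}

The first lemma is a converse to the last property. It is a version of the known realisation theory for real-zero polynomials, and we use the factorisation method of Ref.~\cite{gkvw}. We need the matrix Fej\'er--Riesz theorem~\cite{rr}: a square matrix polynomial that is positive semidefinite on the real line, with determinant not identically zero, equals $B(x)^\dagger B(x)$ there, where $B$ is a matrix polynomial invertible for $\im x>0$.

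\begin{lemma}\label{l1}
A non-negative admissible family equals $w[H,uu^T]$ for some real symmetric pencil $H$ and some constant real vector $u$.
\end{lemma}

\begin{pf}
Assume $w\ne0$, and cancel the common factors of $Q$ and $F$. This preserves the degree conditions. For all but finitely many real $x$, the measure $w_x$ then has exactly $d$ atoms. Hence the matrix ${\cal K}=(w^{(j+k)})_{0\le j,k<d}$ is positive definite for these $x$, and ${\cal K}=B^\dagger B$ as above.

Let ${\cal C}(x)$ be the matrix of multiplication by $\lambda$ modulo $F$ in the basis $1,\lambda,\dots,\lambda^{d-1}$. Then ${\cal KC}=(w^{(j+k+1)})$ is real symmetric, so
\[
H=B\,{\cal C}B^{-1}=(B^{-1})^\dagger\,{\cal KC}\,B^{-1}
\]
is Hermitian for real $x$. The rational function $H$ has no pole in the upper half plane and, by reflection, none in the lower one. On the real line its norm is the largest modulus of a root of $F$, which is ${\cal O}(1+|x|)$. So $H$ is a Hermitian pencil.

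The first column $u$ of $B$ is a polynomial with constant squared norm $w^{(0)}$, so it is constant. Moreover $u^\dagger H^nu=({\cal KC}^n)_{00}=w^{(n)}$ for all $n$. These moments are unchanged by the replacement
\[
H\to\begin{pmatrix}\re H&-\im H\\ \im H&\re H\end{pmatrix},\qquad
u\to\begin{pmatrix}\re u\\ \im u\end{pmatrix},
\]
and they determine $w$.
\end{pf}

Next we show that energy dependent weights can be produced at an arbitrarily small cost. For $r\ge1$, let ${\cal R}_r$ be the real vector space of Hermitian matrix functions $R(x)/(1+x^2)^r$ with constant trace, where $R$ is a polynomial of degree at most $2r$. These are trigonometric polynomials in $2\theta$. If a Hermitian function of $\theta$ is continuous, $\pi$-periodic and of constant trace, its Fej\'er means lie in these spaces and converge to it uniformly. Taking a Fej\'er mean is linear and preserves constants.

\begin{lemma}\label{l2}
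Let $H$ be an $N\times N$ Hermitian pencil. For small $\eta>0$ there is a linear map ${\cal E}_\eta$ from ${\cal R}_r$ to the admissible families with denominator
\[
F_\eta=\det(\lambda-H)\prod_{j=1}^r\left[\lambda^2-j^2(1+x^2)/\eta^2\right]
\]
with the following properties. The mass of ${\cal E}_\eta\rho$ is $\tr\rho$. For constant $\rho$ we have ${\cal E}_\eta\rho=w[H,\rho]$. For every $\rho$ we have $\|{\cal E}_\eta\rho-w[H,\rho]\|\to0$ as $\eta\to0$.
\end{lemma}

\begin{pf}
Put $b=\sqrt{1+x^2}$ and write $\rho=\rho(0)+\rho_1$, where $\rho_1=R_1/b^{2r}$ is bounded and traceless. Let $\Phi(z)=\prod_{j=1}^r(1-z^2/j^2)^{-1}$. Define ${\cal E}_\eta\rho$ as $w[H,\rho(0)]$ plus the family whose transform (\ref{adm}) is
\[
\Phi(\eta\lambda/b)\,\tr[\rho_1(\lambda-H)^{-1}]
=\frac{\tr[R_1\operatorname{adj}(\lambda-H)]}{\det(\lambda-H)\prod_j(1+x^2-\eta^2\lambda^2/j^2)} .
\]
The numerator has degree less than $N+2r$. Since $\|H(x)\|/b$ is bounded, all poles in $\lambda$ are real and simple for small $\eta$. So this second family is admissible. Its mass is zero, because the transform is ${\cal O}(\lambda^{-2})$ at infinity.

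At an eigenvalue of $H$, its weight is that of $w[H,\rho_1]$ times $1+{\cal O}(\eta^2)$. At $\lambda=\pm jb/\eta$, the factor $\Phi$ has residue ${\cal O}(b/\eta)$, while
\[
\tr[\rho_1(\lambda-H)^{-1}]=\lambda^{-1}\tr[\rho_1H(\lambda-H)^{-1}]={\cal O}(\eta^2/b) .
\]
The $2r$ new weights are therefore ${\cal O}(\eta)$. All these estimates are uniform in $x$.
\end{pf}

\begin{lemma}\label{l3}
Let $w$ be admissible, with mass zero and $\|w\|<1$. Then some CP conserving model has $\langle\nu_e|S|\nu_\mu\rangle=\hat w_x(\ell)$ for all $x$ and $\ell$.
\end{lemma}

\begin{pf}
We first construct an admissible family $g\ge|w|$ of mass one. Both $w+\chi_F$ and $\chi_F$ are non-negative. Applying Lemma~\ref{l1} to each and taking the direct sum gives $w=w[H,D]$, with $H$ of some size $N$ and $D$ constant. Put
\[
\rho=\sum_k|\tr(D\,\Pi_k)|\,\frac{\Pi_k}{\tr\Pi_k} .
\]
This function is continuous and $\pi$-periodic in $\theta$, and $w[H,\rho]\ge|w|$. Away from level crossings $\tr\rho=|w_x|(\mathbb R)$, so $\tr\rho\le\|w\|$ everywhere by continuity.

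Choose $\tau$ with $\|w\|<\tau<1$. The function $\rho+(\tau-\tr\rho){\bf 1}/N$ has trace $\tau$ and exceeds $\rho$ by at least $(\tau-\|w\|){\bf 1}/N$. A Fej\'er mean $\rho'\in{\cal R}_r$ of sufficiently high order therefore has $\rho'\ge\rho$ and $\tr\rho'=\tau$. With $r$ now fixed, set
\[
g={\cal E}_\eta\rho'+\frac{1-\tau}{N+2r}\,\chi_{F_\eta},
\]
which has mass one. The error ${\cal E}_\eta\rho'-w[H,\rho']$ is supported on the roots of $F_\eta$, and for small $\eta$ its norm is below $(1-\tau)/(N+2r)$. Hence $g\ge w[H,\rho']\ge|w|$.

The families $g\pm w$ are admissible and non-negative, and have mass one. Lemma~\ref{l1} realises them with real pencils $H_\pm$ and real unit vectors $u_\pm$. Take the pencil $H_+\oplus H_-$, with
\[
\nu_\mu=(u_+,u_-)/\sqrt2,\qquad \nu_e=(u_+,-u_-)/\sqrt2 .
\]
These vectors are orthonormal, and the amplitude is $\frac12[(\hat g+\hat w)-(\hat g-\hat w)]=\hat w$.
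\end{pf}

Finally, a real shift $c$ of the potential multiplies an amplitude by $e^{-ic\ell}$. We need to control such phases at several baselines at once. Call $\ell_1,\dots,\ell_n$ {\sl $K$-independent} if $\sum_sq_s\ell_s\ne0$ for all integers $|q_s|\le K$ that are not all zero.

\begin{lemma}\label{l4}
Let $\ell_1,\dots,\ell_n$ be $K$-independent, and let $z_s$ be complex numbers with $|z_s|<1-1/K$. Then some finitely supported probability measure $p$ has $\hat p(\ell_s)=z_s$ for all $s$.
\end{lemma}

\begin{pf}
Let $f(\phi)=\sum_{|q|<K}(1-|q|/K)e^{iq\phi}\ge0$ be the Fej\'er kernel, and fix arbitrary phases $\phi_s$. By $K$-independence, the weight $\prod_sf(c\ell_s+\phi_s)$ has mean one over $c\in\mathbb R$, and its product with $e^{-ic\ell_s}$ has mean $(1-1/K)e^{i\phi_s}$. So the closed convex hull of the curve $c\mapsto(e^{-ic\ell_s})_s$ contains the closed polydisc of radius $1-1/K$. A convex set in finite dimensions contains the interior of its closure, so the convex hull itself contains the open polydisc.
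\end{pf}

\section{Results and Discussion}
\label{sec:res}

\subsection{Exact degeneracy in the appearance channel :}

\begin{result}\label{r1}
Fix standard parameters obeying Eq.~(\ref{cond}), with any $\delta$, and a positive integer $K$ with $1-1/K>\sigma^{1/3}$. For any $n$ constant density baselines with $K$-independent $\ell_1,\dots,\ell_n$, there is a CP conserving model with finite $N$ such that
\begin{equation}
P_{\mu e}(E)=P^{\SI}_{\mu e}(E),\qquad \bar P_{\mu e}(E)=\bar P^{\SI}_{\mu e}(E)
\end{equation}
at every energy and at all $n$ baselines.
\end{result}

For DUNE alone the condition on the baselines is empty. For two experiments it excludes only finitely many values of $\ell_1/\ell_2$.

The idea is to sort the complex coefficients $a_k(x)$ by their phase and to supply each phase by a real potential. The margin in Eq.~(\ref{sigma}) allows this within a unitary model.

\medskip
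\begin{pf}
Choose $\gamma$ with $\sigma^{1/3}<\gamma<1-1/K$, and a multiple $J$ of four with $\cos(\pi/J)>\gamma$. Let $\omega_j=e^{2\pi ij/J}$ for $0\le j<J$.
\begin{enumerate}
\item {\sl Sorting by phase :} Each complex number $a$ is a non-negative combination of the two $\omega_j$ adjacent to its direction. Thus $a=\sum_jt_j(a)\,\omega_j$ with continuous $t_j\ge0$ and $\sum_jt_j(a)\le|a|/\cos(\pi/J)$.

Put $C=|\nu_\mu\rangle\langle\nu_e|$, and write $C-\sum_ka_k\Pi_k=C_1+iC_2$ with $C_{1,2}$ Hermitian. Then $\tr(C_{1,2}\Pi_k)=0$. Define $\rho_j=\sum_kt_j(a_k)\Pi_k$, and add $C_1$ to $\rho_0$ and $C_2$ to $\rho_{J/4}$. These Hermitian functions are continuous and $\pi$-periodic in $\theta$, and they satisfy
\begin{equation}
\sum_j\omega_j\rho_j=C,\qquad \sup_\theta\sum_{j,k}|\tr(\rho_j\Pi_k)|<\sigma/\gamma .
\label{sort}
\end{equation}
Replace them by their Fej\'er means of one common, sufficiently high order. Both statements in Eq.~(\ref{sort}) remain true, the first one exactly because $C$ is constant.

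\item {\sl Making the pieces admissible :} By Lemma~\ref{l4} there are probability measures whose transforms equal $+\gamma$ and $-\gamma$, respectively, at every $\ell_s$. Half their difference has weights $\zeta_l$ at points $c_l$, with
\[
\sum_l\zeta_l=0,\qquad\sum_l|\zeta_l|\le1,\qquad\sum_l\zeta_l\,e^{-ic_l\ell_s}=\gamma .
\]
The functions $\bigoplus_l\zeta_l\rho_j$ are traceless, so they lie in one space ${\cal R}_r$. Apply Lemma~\ref{l2} to the pencil $\bigoplus_l(H_0+c_l)$, and put $w_j={\cal E}_\eta(\bigoplus_l\zeta_l\rho_j)$. These families are admissible and have mass zero. For small $\eta$, Eq.~(\ref{sort}) gives
\begin{equation}
\sup_x\sum_j|w_{j,x}|(\mathbb R)<\sigma/\gamma .
\label{small}
\end{equation}
The combinations $\sum_j(\re\omega_j)\rho_j$ and $\sum_j(\im\omega_j)\rho_j$ are constant. Since ${\cal E}_\eta$ is linear and exact on constants, its errors cancel in the following sum:
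\begin{equation}
\sum_j\omega_j\,\hat w_{j,x}(\ell_s)
=\sum_l\zeta_l\tr\!\left[Ce^{-i\ell_s(H_0+c_l)}\right]=\gamma\,{\cal A}(x,\ell_s) .
\label{exact}
\end{equation}

\item {\sl Supplying the phases :} By Lemma~\ref{l4}, choose finitely supported probability measures $p_j$ with $\hat p_j(\ell_s)=\gamma\omega_j$ for all $s$. Put
\[
w=\gamma^{-2}\sum_jp_j*w_j ,
\]
where $*$ is convolution in $\lambda$. This is a finite real combination of translates of the $w_j$, so it is admissible with mass zero. Eq.~(\ref{small}) gives $\|w\|<\sigma/\gamma^3<1$, and Eq.~(\ref{exact}) gives $\hat w_x(\ell_s)={\cal A}(x,\ell_s)$ for every real $x$.
\end{enumerate}
Lemma~\ref{l3} and Eq.~(\ref{anti}) complete the proof.
\end{pf}

In this model, every observable built from the appearance probabilities at the chosen baselines has its standard value. This includes the asymmetry
\[
A^{CP}_{\mu e}=\frac{P_{\mu e}-\bar P_{\mu e}}{P_{\mu e}+\bar P_{\mu e}}
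\]
studied in Ref.~\cite{mcm}, the signal at the second maximum~\cite{second}, and the DUNE--HK combination of Ref.~\cite{ckkm}. Yet the vacuum asymmetry is zero. There is no conflict with Ref.~\cite{ckkm}, since our model need not be nearly linear in $\ell$. The result shows that an assumption of that kind is necessary, and that appearance data at finitely many generic baselines cannot verify it.

\subsection{Smallest number of sterile states :}

Result~\ref{r1} gives no bound on $N$. If a common normalisation is left free, as it is in $A^{CP}_{\mu e}$, the smallest $N$ can be determined.

\begin{result}\label{r2}
Let ${\cal J}\ne0$.

(a) For one baseline with any density profile, a CP conserving model with $N=6$ has $P_{\mu e}=\kappa P^{\SI}_{\mu e}$ and $\bar P_{\mu e}=\kappa\bar P^{\SI}_{\mu e}$ at all energies, where
\begin{equation}
\kappa=\frac1{1+\sin2\theta_{23}\,|\sin\delta|}\ge\frac12 .
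\end{equation}

(b) At constant density, no CP conserving model with $N\le5$ has $P_{\mu e}=\kappa P^{\SI}_{\mu e}$ on an energy interval, for any constant $\kappa>0$.
\end{result}

\begin{pf}
(a) We use the usual propagation basis~\cite{akh}. The matrix ${\cal U}_{23}{\cal U}_\delta$ commutes with $W_0$. The standard amplitude is therefore $e_1^T\tilde Sv$, where $e_1=(1,0,0)^T$ and $v=(0,c_{23},s_{23}e^{-i\delta})^T$. Here $\tilde S$ is the evolution operator for $W_0$ and the real mass matrix
$\tilde M={\cal U}_{13}{\cal U}_{12}\diag(m_k)\,{\cal U}_{12}^T{\cal U}_{13}^T$.

Choose $\phi$ so that $e^{2i\phi}v^Tv$ is real. Then $e^{i\phi}v=p-iq$ with real orthogonal vectors $p,q$, and
\[
|p|^2+|q|^2=1,\qquad |p||q|=s_{23}c_{23}|\sin\delta| .
\]
Thus $Z=|p|+|q|$ obeys $Z^2=1/\kappa$. Take
\begin{gather}
M=\tilde M\oplus\tilde M,\qquad W=W_0\oplus\Big(W_0+\frac{\pi}{2\ell}\Big),\nonumber\\
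\nu_e=\frac{(\sqrt{|p|}\,e_1,\ \sqrt{|q|}\,e_1)}{\sqrt Z},\qquad
\nu_\mu=\frac{(p/\sqrt{|p|},\ q/\sqrt{|q|})}{\sqrt Z} .
\label{six}
\end{gather}
The two vectors are real and orthonormal. Since $S=\tilde S\oplus(-i\tilde S)$, the amplitude is $e_1^T\tilde S(p-iq)/Z$. This is $e^{i\phi}/Z$ times the standard amplitude for every real $\xi$.

(b) We use unique factorisation of exponential sums, an idea that goes back to Ritt~\cite{ritt}. Suppose that a real pencil $H'$ with $N\le5$ has an amplitude ${\cal A}'$ with $|{\cal A}'|^2=\kappa|{\cal A}|^2$ near a generic point $x_0\ne0$.
\begin{enumerate}
\item {\sl The standard eigenvalues :} We have
\[
\det(\lambda-H_0)=\prod_k(\lambda-xm_k)-\sum_k|{\cal U}_{ek}|^2\prod_{j\ne k}(\lambda-xm_j) .
\]
The two terms are forms of degrees three and two. They are coprime because no ${\cal U}_{ek}$ vanishes. In any factorisation one factor would be homogeneous and would divide both forms, so the cubic is irreducible. Hence analytic continuation along some loop permutes the $\lambda_k$ cyclically.

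Suppose $\sum_kq_k\lambda_k$ were constant for a non-zero integer vector $q$ of sum zero. The cyclic permutations of $q$ span all vectors of sum zero, so every $\lambda_j-\lambda_k$ would be constant, which fails at large $x$. Thus $\lambda_1-\lambda_3$ and $\lambda_2-\lambda_3$ are rationally independent modulo constants.

\item {\sl Factorisation :} Let $\Gamma$ be the lattice generated by the functions $\lambda(x)-\lambda(x_0)$, where $\lambda$ runs over the eigenvalues of both pencils. The exponentials $e^{-i\ell g}$, $g\in\Gamma$, are linearly independent over the field of algebraic function germs meromorphic at $x_0$. Indeed, dividing a shortest relation by one of its terms and differentiating would make the exponential of a non-constant algebraic function algebraic, which is impossible. Their span is thus a Laurent polynomial ring. It has unique factorisation, and its units are the monomials.

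By Eq.~(\ref{nhs}) and the previous step, ${\cal A}$ has three non-zero terms with affinely independent exponents. In a finer lattice it is a unit times $1+\alpha X^m+\beta Y^m$, with $\alpha\beta\neq0$ and $X,Y$ among the generators. This Fermat polynomial is irreducible, so ${\cal A}$ is irreducible.

Hence ${\cal A}$ divides ${\cal A}'$ or its complex conjugate. The latter is the amplitude of the real pencil $-H'$, so we may assume ${\cal A}'=T{\cal A}$. Then $TT^*=\kappa$, so $T$ is a unit. Thus $T=f(x)e^{-i\ell g(x)}$, with $f$ algebraic and $g\in\Gamma$.

\item {\sl Counting eigenvalues :} Both amplitudes are entire in $x$, so $T$ is single valued. Continuation along a loop can therefore change $g$ only by a constant. This constant vanishes because $g$ has finitely many branches, so $g$ is single valued.

By linear independence, $H'$ has an eigenvalue $\lambda_1+g+c$ with $c$ constant. By continuation it has all three eigenvalues $\lambda_k+g+c$. An eigenvalue $\lambda_k+g+c'$ with $c'\ne c$ would bring three more, which is impossible for $N\le5$. Comparing coefficients now shows that each $fe^{i\ell c}a_k$ is a matrix element of a real projector between real vectors. So $a_1a_2^*$ is real, in contradiction with Eq.~(\ref{nhs}).
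\end{enumerate}
\end{pf}

The model (\ref{six}) has no new mass splitting. At DUNE its extra potential is $\pi/2\ell\simeq2.2$ times the standard one. It gives the standard $A^{CP}_{\mu e}(E)$ at every energy for the true Earth profile. Part (b) shows that sterile states cannot be dispensed with in Result~\ref{r1}.

\subsection{Role of the disappearance channel :}

We now allow the general Hamiltonian $\xi M+{\cal V}(t)$, where ${\cal V}$ is any integrable Hermitian $N\times N$ matrix function. This covers complex NSI and varying composition. Let
\[
P^{\rm vac}_{\mu e}(y)=|\langle\nu_e|e^{-iyLM}|\nu_\mu\rangle|^2 .
\]
By Eq.~(\ref{anti}), the intrinsic CP asymmetry is $P^{\rm vac}_{\mu e}(y)-P^{\rm vac}_{\mu e}(-y)$.

\begin{result}\label{r3}
Let $r_\lambda$ be irrational. Suppose that such a model reproduces both $P^{\SI}_{\mu e}$ and $P^{\SI}_{\mu\mu}$ on an energy interval at one baseline, with any density profile. Then its $P^{\rm vac}_{\mu e}(y)$ is the standard one for all real $y$. In particular it has the standard intrinsic CP asymmetry, and $M$ cannot be real if ${\cal J}\ne0$.
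\end{result}

\begin{pf}
Extend ${\cal V}$ by zero beyond $L$, and put
\[
\Omega(q)=\int_0^\infty\|{\cal V}(t)-q\,{\cal V}(qt)\|\,dt .
\]
Then $\Omega(1/q)=\Omega(q)$, and $\Omega(q)\to0$ as $q\to1$ by continuity of dilations in $L^1$.

Let $\xi,y>0$ and $q=1+y/\xi$. Over $[0,L]$, the Hamiltonian $(\xi+y)M+q\,{\cal V}(qt)$ generates exactly $e^{-iyLM}S(\xi)$. Duhamel's formula therefore gives
\[
\|S(\xi+y)-e^{-iyLM}S(\xi)\|\le\Omega(1+y/\xi) .
\]
Exchanging the two energies extends this to $-\xi<y<0$. The squared distance from $S(\xi)\nu_\mu$ to the nearest phase multiple of $\nu_\mu$ is $2-2\sqrt{P_{\mu\mu}(\xi)}$. Every model therefore obeys
\begin{equation}
\left|\sqrt{P_{\mu e}(\xi+y)}-\sqrt{P^{\rm vac}_{\mu e}(y)}\right|
\le\sqrt{2-2\sqrt{P_{\mu\mu}(\xi)}}+\Omega(1+y/\xi) .
\label{revival}
\end{equation}

In the SI case, pass to the interaction picture of $\xi M_0$ plus the part of the potential that is diagonal in the mass basis. By the Riemann--Lebesgue lemma, the primitive of the remaining off-diagonal term tends to zero uniformly on $[0,L]$ as $\xi\to\infty$. One integration by parts then shows that the evolution in this picture tends to the identity. Hence
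\[
P^{\SI}_{\mu\mu}(\xi)=\Big|\sum_k|{\cal U}_{\mu k}|^2e^{-i(\xi Lm_k+|{\cal U}_{ek}|^2\ell)}\Big|^2+o(1) .
\]
Since $r_\lambda$ is irrational, Kronecker's theorem gives a sequence $\xi_j\to\infty$ along which the three phases align. Thus $P^{\SI}_{\mu\mu}(\xi_j)\to1$.

Probabilities are real analytic in $\xi$, so the two models agree in both channels for all $\xi$. By Eq.~(\ref{revival}), each has $P^{\rm vac}_{\mu e}(y)=\lim_jP^{\SI}_{\mu e}(\xi_j+y)$.
\end{pf}

Eq.~(\ref{revival}) has a simple meaning. Near a low energy at which $\nu_\mu$ survives fully, the appearance spectrum in matter traces the vacuum probability for neutrinos on one side and for antineutrinos on the other.

\section{Event rates and CP violation sensitivity at finite exposure}
\label{sec:events}

Result~\ref{r3} reaches low energies by analytic continuation. We now show that this step tolerates no experimental error when the sterile sector is unrestricted. Consider $n$ constant density experiments. Let $I_s$ be the compact set of values of $x$, of both signs, probed by experiment $s$.

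\begin{result}\label{r4}
Fix any $\delta$ and any $\epsilon>0$. In each of the following cases there is a CP conserving model with $|P_{\mu\beta}-P^{\SI}_{\mu\beta}|<\epsilon$ throughout every $I_s$:

(a) for $\beta=e,\mu,\tau$, if the $I_s$ are disjoint, and in particular for DUNE alone;

(b) for $\beta=e,\mu$, if the $\ell_s$ are rationally independent.

\noindent In vacuum the sterile states of this model are unmixed, and the active ones oscillate as in the standard case with $\delta=0$.
\end{result}

\begin{pf}
Choose an interval $I=[-R,R]$ containing all $I_s$. We first find a continuous real symmetric matrix $h(x)$ on $I$ that gives the required probabilities, and then obtain it from a pencil.

In case (a), define on $I_s$
\[
\cos\vartheta=\sqrt{P^{\SI}_{\mu\mu}},\qquad
v=\sqrt{P^{\SI}_{\mu e}}\,\nu_e+\sqrt{P^{\SI}_{\mu\tau}}\,\nu_\tau,\qquad
h=\frac{\vartheta}{\ell_s\sin\vartheta}\,(v\,\nu_\mu^T+\nu_\mu v^T),
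\]
with $0\le\vartheta\le\pi/2$, and extend $h$ continuously to $I$. Since $|v|=\sin\vartheta$, we have $e^{-i\ell_sh}\nu_\mu=\cos\vartheta\,\nu_\mu-iv$, as required.

In case (b), let $z_s(x)=\sqrt{P^{\SI}_{\mu\mu}}+i\sqrt{P^{\SI}_{\mu e}}$ at baseline $s$, so that $|z_s|\le1$. Apply Lemma~\ref{l4}, with large $K$, to $(1-2/K)z_s$ at the points of a fine grid in $I$, and interpolate linearly. This gives finitely many $c_j$ and a continuous probability vector $p(x)$ such that $\sum_jp_je^{-ic_j\ell_s}$ is uniformly as close to $z_s$ as we wish.

Let $u$ be the first basis vector. Let $O(x)$ be the reflection in the hyperplane orthogonal to the non-zero vector $u+\sqrt p$, so that $Ou=-\sqrt p$. Take
\[
h=O\diag(c_j)\,O\ \oplus\ O\diag(-c_j)\,O,\qquad \nu_{\mu,e}=(u,\pm u)/\sqrt2 .
\]
The survival and appearance amplitudes are then close to $\re z_s$ and $i\im z_s$.

To obtain $h$ we integrate out heavy sterile states with large potentials, a mechanism used for other purposes in Ref.~\cite{quasi}. Let $M_1$ be the standard mass matrix with $\delta=0$, extended by zero to the size of $h$. The functions $1/(y-x)$ with $y>R$ span a dense subspace of $C(I)$, since a measure orthogonal to all of them has vanishing moments. So $h$ is uniformly approximated by
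\[
h_1=xM_1+\sum_j\frac{A_j}{y_j-x}
\]
with finitely many real symmetric $A_j$ and $y_j>R$. Adding multiples of the identity to the $A_j$ changes only an overall phase, so we may take $A_j=B_j^TB_j$ with real $B_j$.

Stack the $B_j$ into one matrix $B$, put $D(x)=\bigoplus_j(x-y_j){\bf 1}$, and define
\[
H=\begin{pmatrix}xM_1&\sqrt\Lambda\,B^T\\ \sqrt\Lambda\,B&\Lambda D(x)\end{pmatrix},\qquad
Y=\begin{pmatrix}{\bf 1}\\-\Lambda^{-1/2}D^{-1}B\end{pmatrix}.
\]
Then $H$ is a real pencil with mass matrix $M_1\oplus\Lambda{\bf 1}$. Multiplication gives $HY=\binom{h_1}{0}$, so $HY-Yh_1={\cal O}(\Lambda^{-1/2})$ uniformly on $I$. By Duhamel's formula, the upper left block of $e^{-i\ell_sH}$ is $e^{-i\ell_sh_1}+{\cal O}(\Lambda^{-1/2})$. Taking $\Lambda$ large completes the proof.
\end{pf}

For a beam of $\nu_\mu$ and $\bar\nu_\mu$, the expected count in a bin $b$ of experiment $s$ is
\[
{\cal N}_b=\sum_\beta\int_{I_s}R_{b\beta}(x)\,P_{\mu\beta}(x)\,dx+{\cal B}_b .
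\]
The integrable response $R_{b\beta}$ contains the flux, cross section, exposure and resolution, and the background ${\cal B}_b$ is held fixed. For the channels covered by Result~\ref{r4} we conclude the following.
\begin{itemize}
\item At any finite exposure, CP conserving models make $\sum_b|{\cal N}_b-{\cal N}^{\SI}_b|$ arbitrarily small. The infimum of $\Delta\chi^2$ over these models is zero for every true $\delta$.
\item The same sum bounds the total variation distance between the two Poisson distributions of counts. A test that rejects each CP conserving model with probability at most $\alpha$ therefore has power at most $\alpha$, even at $\delta=-\pi/2$. This last argument is that of Bahadur and Savage~\cite{bs}.
\item Oscillations of an initial $\nu_e$, including the small $\nu_e$ component of a real beam, are not covered by these statements.
\end{itemize}

\section{Conclusion}
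\label{sec:conc}

We have shown that the NSI--SI degeneracy found numerically in Ref.~\cite{mcm} has an exact form once sterile states are admitted. A theory with no CP phase can reproduce the standard appearance probabilities for neutrinos and antineutrinos at all energies and at any generic finite set of constant density baselines. Three sterile states are necessary and sufficient to reproduce the spectra up to a common factor at one such baseline. For irrational $r_\lambda$, the survival spectrum removes every exact degeneracy that alters the intrinsic asymmetry. Arbitrarily accurate degeneracies nevertheless remain on any finite energy range.

The models of Results~\ref{r1}, \ref{r2} and \ref{r4} are existence proofs. We do not claim that they satisfy solar, reactor, atmospheric, scattering, cosmological or absolute mass constraints. Results~\ref{r1} and \ref{r4} assume constant density and give no bound on the number of states or the size of the couplings. They show that a discovery of leptonic CP violation with the muon neutrino beam of DUNE must also rest on other information, such as external limits on sterile states and their potentials, or measurements with an initial $\nu_e$.

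\end{document}
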